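\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\CL{\mathcal{CL}}
\newcommand\F{\mathcal F}
\newcommand\OO{\mathcal O}
\newcommand\PP{\mathbb P^2_{\mathbb C}}
\newcommand\Q{\mathbb Q}

\begin{document}

\title{A Hirzebruch-type inequality for conic-line arrangements:\\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, from textbook facts about surfaces, of the Hirzebruch-type inequality of Pokora and Szemberg for conic-line arrangements with ordinary singularities. The construction and study of an abelian cover is replaced by one Chern character identity, and no form of the Bogomolov-Miyaoka-Yau inequality is assumed. The proof works under weaker hypotheses and also gives the sharpened form of the inequality.
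\end{abstract}

{\renewcommand\thefootnote{}\footnotetext{\textit{Mathematics Subject Classification (2020):} 14C20, 14N20, 32S22.}}

\section{Introduction}

Hirzebruch's inequality \cite{Hir} says that an arrangement of complex lines cannot have many points of high multiplicity unless it also has many double or triple points. This note is about the corresponding statement for lines and conics.

Let $\CL\subset\PP$ be an arrangement of $d$ lines and $k$ smooth conics. We always assume that its singularities are \emph{ordinary}, that is, any two of its curves meet transversally. If $t_r$ counts the points lying on exactly $r$ curves, then B\'ezout's theorem gives
\begin{equation}\label{eq:bezout}
(d+2k)^2=d+4k+\sum_{r\geq2}r(r-1)t_r .
\end{equation}
The main theorem of Pokora and Szemberg \cite[Section 4]{PS} is the inequality
\begin{equation}\label{eq:main}
8k+t_2+3t_3+t_4\geq d+\sum_{r\geq5}(2r-9)t_r ,
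\end{equation}
under the assumptions that $d\geq6$, $k\geq2$, $t_{d+k}=0$, and that some six of the lines form an arrangement with only double and triple points.

Their proof follows Hirzebruch. Namba's existence theorem provides an abelian cover with prescribed branching along $\CL$. Its desingularization is described with the help of Fox's completion, and its Euler number is found by stratification and the Hurwitz formula. The Bogomolov-Miyaoka-Yau (BMY) inequality is then quoted. Pardini and Pokora \cite{PP} take the same route with Pardini's structure theorem in place of Namba's. Other methods have given other statements. Pokora \cite{Pok} derived a different conic-line inequality from Langer's theory of orbifold Euler numbers \cite{Lan}. Golla and Pokora \cite{GP} obtained topological inequalities under restrictions on the singularities. For lines alone, de Borbon and Panov \cite{dBP} have an elementary argument with tight frames, which depends on the equations being linear.

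Our starting point is that the abelian cover is built with such care only so that BMY can be applied to its cotangent bundle. Miyaoka's proof of BMY, however, works for any rank two sheaf of holomorphic $1$-forms, and in the form needed here it takes a page. We apply it to the sheaf generated by $d\sqrt x$ and $d\sqrt y$, where $xy=0$ is a local equation of the blown-up arrangement. This sheaf lives on \emph{any} smooth projective surface on which the square roots exist. We need no information about the branch locus, Galois group, Euler number or minimal model of that surface. Besides Chern classes, we use only Riemann-Roch, Serre duality, the Hodge index theorem, Zariski decomposition and the existence of resolutions of surfaces.

The ideas have well-known sources. Lemma \ref{lem:bog} is Bogomolov's \cite{Bog}. Proposition \ref{prop:miy} and its method are Miyaoka's \cite{M77,M84}; see also \cite[Appendix A.2]{Betal}. The sheaf is of the kind introduced in \cite[Section 2]{Lan} and \cite{M08}, where much more general inequalities are developed; \cite[Theorem 0.1]{Lan}, applied on the blow-up, would also yield \eqref{eq:main}. The effectivity check \eqref{eq:eff} appears in \cite{PS} for six lines and in \cite{PP} for three conics. Our contribution is to combine these ideas into a short and complete proof, in which none of the results just named is assumed.

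The note is organized as follows. Section \ref{sec:pencil} contains an example which settles the correct form of the statement. In Section \ref{sec:forms} we prove the inequality for sheaves of $1$-forms. In Section \ref{sec:main} we deduce \eqref{eq:main} and then its sharpened form.

\paragraph{Notation.} Surfaces are smooth, complex and projective. A divisor is \emph{$\Q$-effective} if some positive multiple is linearly equivalent to an effective divisor, possibly zero. For a rank two bundle $\F$ we put $\delta(\F)=3c_2(\F)-c_1(\F)^2$.

\section{A pencil of conics with six lines}
\label{sec:pencil}

Fix four points, no three collinear. Take the six lines joining them and $k\geq2$ smooth conics through all four. By B\'ezout's theorem the singularities are ordinary, with $t_2=3$, $t_{k+3}=4$ and no others. Here \eqref{eq:main} reads $8k+3\geq 8k-6$, so the coefficient $8$ cannot be lowered.

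In the arXiv text of \cite{PS}, the statement of the theorem has $k$ instead of $d$ on the right-hand side of \eqref{eq:main}. This is a misprint: that version fails in our example for $k\geq16$, and \eqref{eq:main} is the inequality which is proved and applied there.

\section{On rank two sheaves of holomorphic forms}
\label{sec:forms}

An \emph{alteration} of a surface $Y$ is a surjective morphism $\pi:Y'\to Y$ from another surface. Every finite extension of $\mathbb C(Y)$ comes from an alteration, by normalizing and resolving. In particular, any $\Q$-divisor becomes integral on some alteration: adjoin roots of local equations of its components on a finite open cover.

Pulling back multiplies Chern numbers by $\deg\pi$ and preserves nefness and effectivity. A locally free subsheaf of $\Omega^1_Y$ pulls back to a locally free subsheaf of $\Omega^1_{Y'}$, because $\pi$ is generically \'etale. We may therefore pass to alterations freely, and we do so without changing notation.

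\begin{lemma}[Bogomolov]\label{lem:bog}
An invertible subsheaf $L\subset\Omega^1_Y$ is not big.
\end{lemma}

\begin{proof}
Let $\omega\neq0$ be a rational section of $L$. If $L$ is big, then some $L^{\otimes m}$ has sections $g_i\omega^{m}$, $i=0,1,2$, with $g_1/g_0$ and $g_2/g_0$ algebraically independent. After an alteration, $g_i=h_i^m$. Each $h_i\omega$ is a regular section of $L$, since its $m$-th power is regular. It is thus a holomorphic $1$-form on a projective surface, hence closed. It follows that $d(h_i/h_0)\wedge\omega=0$ for $i=1,2$. So $d(h_1/h_0)\wedge d(h_2/h_0)=0$, contradicting algebraic independence.
\end{proof}

We record the effect of a twist. Let $\F\subset\Omega^1_Y$ be locally free of rank two, put $c=c_1(\F)$, and let $N$ be an effective $\Q$-divisor with $(c-N)\cdot N=0$. After an alteration $N/2$ is integral. The subsheaf $\F'=\F(-N/2)$ of $\Omega^1_Y$ has $c_2(\F')=c_2(\F)-N^2/4$, and so
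\begin{equation}\label{eq:twist}
c_1(\F')=c-N,\qquad \delta(\F')=\delta(\F)+\tfrac14N^2 .
\end{equation}

\begin{proposition}[Miyaoka]\label{prop:miy}
If $\F\subset\Omega^1_Y$ is locally free of rank two and $c=c_1(\F)$ is $\Q$-effective, then $\delta(\F)\geq0$.
\end{proposition}

\begin{proof}
By Zariski decomposition \cite{Zar,Bau}, we have $c\sim_\Q P+N$ with $P$ and $N$ effective $\Q$-divisors, $P$ nef, $P\cdot N=0$ and $N^2\leq0$. By \eqref{eq:twist} we may therefore assume that $c$ is also nef. Write $c_2=c_2(\F)$ and suppose that $c^2>3c_2$. We find a symmetric differential and show that one of its linear factors contradicts Lemma \ref{lem:bog}.

\smallskip
\emph{Step 1: the bundle $V_n=(S^{3n}\F)(-nc)$ has a nonzero section for some $n>0$.}
If $\alpha,\beta$ are the Chern roots of $\F$, then Riemann-Roch gives
\[
\chi(V_n)=\frac12\sum_{i=-n}^{2n}\big(i\alpha+(n-i)\beta\big)^2+O(n^2)=\frac32(c^2-3c_2)\,n^3+O(n^2).
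\]
Consider only those $n$ with $|nc|\neq\emptyset$, and fix a smooth curve $\Gamma\subset Y$ with $|\Gamma-K_Y|\neq\emptyset$. Since $\F^\vee\cong\F(-c)$, we have $V_n^\vee\cong V_n(-nc)$. By Serre duality,
\[
h^2(V_n)=h^0\big(V_n(K_Y-nc)\big)\leq h^0\big(V_n(\Gamma)\big)\leq h^0(V_n)+h^0\big(V_n(\Gamma)|_\Gamma\big).
\]
The last term is $O(n^2)$. Indeed, $\F|_\Gamma$ is an extension of two line bundles, so $V_n(\Gamma)|_\Gamma$ is filtered by $3n+1$ line bundles of degree $O(n)$. Hence $2h^0(V_n)\geq\chi(V_n)-O(n^2)>0$ for large $n$.

\smallskip
\emph{Step 2: factoring the section.}
At the generic point, a nonzero section $\sigma$ of $V_n$ is a binary form of degree $3n$. After an alteration it splits into linear factors. Each factor spans a saturated rank one subsheaf of $\F$. This subsheaf is reflexive, hence of the form $\OO(L_i)$, and its inclusion is a section $\sigma_i$ of $\F(-L_i)$ with finitely many zeros. Counting the zeros gives
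\begin{equation}\label{eq:zeros}
0\leq c_2\big(\F(-L_i)\big)=c_2-c\cdot L_i+L_i^2 .
\end{equation}
The product $\sigma_1\cdots\sigma_{3n}$ also has finitely many zeros. So the rational section $\sigma/(\sigma_1\cdots\sigma_{3n})$ of $\OO(\sum L_i-nc)$ has no poles, and the class $\sum L_i-nc$ is effective.

Put $A=c$, unless $c$ is numerically trivial, in which case let $A$ be any ample class. As $A$ is nef, some $L=L_i$ satisfies $A\cdot L\geq A\cdot c/3\geq0$. In both cases $c\cdot L\geq c^2/3$, so \eqref{eq:zeros} gives
\[
L^2\geq c^2/3-c_2>0 .
\]
By Riemann-Roch, $L$ or $-L$ is big. The class $A$ is nef and numerically nontrivial, so by the Hodge index theorem it is positive on every big class. Since $A\cdot L\geq0$, it is $L$ that is big. This contradicts Lemma \ref{lem:bog}.
\end{proof}

\section{A Hirzebruch-type inequality for conic-line arrangements}
\label{sec:main}

We first describe the sheaf to which Proposition \ref{prop:miy} will be applied. Let $B=\sum B_j$ be a simple normal crossing divisor on a surface $Z$, with rational weights $0<b_j<1$. For the main theorem all weights will be $1/2$. Take any alteration $\pi:Y\to Z$ on which the divisors $R_j=b_j\pi^*B_j$ are integral. Pull back the residue map in
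\[
0\to\Omega^1_Z\to\Omega^1_Z(\log B)\to\bigoplus\OO_{B_j}\to0,
\]
restrict from $\pi^*B_j$ to $R_j$, and define $\F$ by the exact sequence
\[
0\to\F\to\pi^*\Omega^1_Z(\log B)\to\bigoplus\OO_{R_j}\to0 .
\]
Over a crossing $xy=0$ of $B$, the sheaf $\F$ has the local basis $u\,\pi^*(dx/x)$, $v\,\pi^*(dy/y)$, where $u$ and $v$ are local equations of the two relevant $R_j$. (For weights $1/2$ these are $d\sqrt x$ and $d\sqrt y$, up to units.) Over other points, one or both are replaced by $\pi^*dx$, $\pi^*dy$. These forms are holomorphic, because $\pi^*(dx/x)$ has only simple poles and $u$ vanishes along each of them, and likewise for $y$. Thus $\F$ is a locally free subsheaf of $\Omega^1_Y$ of rank two.

Since $\operatorname{ch}(\OO_R)=1-e^{-R}$ for any effective divisor $R$, the two sequences give
\[
\operatorname{ch}(\F)=\pi^*\Big(\operatorname{ch}(\Omega^1_Z)+\sum_j\big(e^{-b_jB_j}-e^{-B_j}\big)\Big).
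\]
We can therefore compute on $Z$, dividing all Chern numbers by $\deg\pi$. With this convention $c=c_1(\F)$ and $c_2=c_2(\F)$ satisfy
\begin{equation}\label{eq:chern}
c=K_Z+\sum_j(1-b_j)B_j,\qquad c^2-2c_2=K_Z^2-2c_2(Z)-\sum_j(1-b_j^2)B_j^2 .
\end{equation}

We can now prove the main result. Its hypothesis is satisfied by the six lines of \cite{PS}, and also by any three conics.

\begin{theorem}\label{thm:main}
Let $\CL\subset\PP$ be an arrangement of $d$ lines and $k$ smooth conics with ordinary singularities. Suppose that some subarrangement $S$ of total degree $6$ has no point of multiplicity greater than $3$. Then
\[
8k+t_2+3t_3+t_4\geq d+\sum_{r\geq5}(2r-9)t_r .
\]
\end{theorem}

\begin{proof}
Let $Z$ be the blow-up of the plane at the $s$ points $p$ where $\CL$ has multiplicity $m_p\geq3$. Denote by $E_p$ the exceptional curves and by $H$ the pull-back of a line. Let $\widetilde D$ and $\widetilde S$ be the strict transforms of $\CL$ and $S$. Then $B=\widetilde D+\sum E_p$ has simple normal crossings, and we take $\F$ with all weights equal to $1/2$.

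We have $K_Z=-3H+\sum E_p$ and $6H\sim\widetilde S+\sum\mu_pE_p$, where $\mu_p=\operatorname{mult}_pS\leq3$. Hence
\begin{equation}\label{eq:eff}
2c=2K_Z+B\sim(\widetilde D-\widetilde S)+\sum_p(3-\mu_p)E_p\geq0,
\end{equation}
and Proposition \ref{prop:miy} gives $\delta(\F)\geq0$.

It remains to evaluate $\delta(\F)$. Squaring $2c=(d+2k-6)H-\sum(m_p-3)E_p$ and using \eqref{eq:bezout}, we get
\[
4c^2=36-11d-20k+2t_2+\sum_p(5m_p-9).
\]
Since $K_Z^2-2c_2(Z)=3-3s$ and $\sum B_j^2=d+4k-\sum(m_p+1)$, formula \eqref{eq:chern} gives
\[
4(c^2-2c_2)=12-3d-12k+\sum_p(3m_p-9).
\]
Therefore
\begin{equation}\label{eq:delta}
0\leq4\delta(\F)=2c^2-6(c^2-2c_2)=8k-d+t_2+\sum_{r\geq3}(9-2r)t_r ,
\end{equation}
which is the assertion.
\end{proof}

Pokora and Szemberg sharpen their inequality by appealing to further results of Miyaoka and Sakai. In the present setting it is enough to change some weights. The next statement contains their sharpened theorem, as well as \cite[Proposition 3.6]{PP} without its conditions on the lines.

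\begin{theorem}\label{thm:sharp}
Under the assumptions of Theorem \ref{thm:main},
\[
8k+t_2+\frac34t_3\geq d+\sum_{r\geq5}(2r-9)t_r .
\]
\end{theorem}

\begin{proof}
Lower the weight of each $E_p$ with $m_p\in\{3,4\}$ to a rational number $b\in(0,1/2)$, and call the resulting sheaf $\F_b$. By \eqref{eq:chern}, the part of $4\delta=2c^2-6(c^2-2c_2)$ which depends on the weight $b$ of $E_p$ is
\[
6b^2-\tfrac12(m_p-4+2b)^2 .
\]
This changes by $m_p-5$ as $b$ goes from $1/2$ to $0$. So \eqref{eq:delta} gives
\[
\lim_{b\to0}4\delta(\F_b)=8k-d+t_2+t_3+\sum_{r\geq5}(9-2r)t_r .
\]
Put $N=(\frac12-b)\sum_{m_p=3}E_p$. The class
\[
c_1(\F_b)-N=K_Z+\tfrac12B+(\tfrac12-b)\sum_{m_p=4}E_p
\]
is $\Q$-effective by \eqref{eq:eff}. It is orthogonal to $N$, because $(2K_Z+B)\cdot E_p=m_p-3$. Proposition \ref{prop:miy}, applied to the twist in \eqref{eq:twist}, now yields
\[
4\delta(\F_b)\geq-N^2=(\tfrac12-b)^2\,t_3 .
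\]
Letting $b\to0$ proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bau} Th.~Bauer, A simple proof for the existence of Zariski decompositions on surfaces. \emph{J. Algebraic Geom.} 18 (2009), 789--793.

\bibitem{Betal} Th.~Bauer, C.~Bocci, S.~Cooper et al., Recent developments and open problems in linear series. arXiv:1101.4363.

\bibitem{Bog} F.~A.~Bogomolov, Holomorphic tensors and vector bundles on projective varieties. \emph{Math. USSR Izv.} 13 (1979), 499--555.

\bibitem{dBP} M.~de Borbon and D.~Panov, The Hirzebruch quadratic form of a hyperplane arrangement and flat logarithmic connections. arXiv:2601.15430.

\bibitem{GP} M.~Golla and P.~Pokora, Topological inequalities for conic-line arrangements with some prescribed singularities. arXiv:2610.12192.

\bibitem{Hir} F.~Hirzebruch, Arrangements of lines and algebraic surfaces. In \emph{Arithmetic and Geometry, Vol.~II}, Progr. Math. 36, Birkh\"auser, 1983, 113--140.

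\bibitem{Lan} A.~Langer, Logarithmic orbifold Euler numbers of surfaces with applications. \emph{Proc. London Math. Soc.} 86 (2003), 358--396.

\bibitem{M77} Y.~Miyaoka, On the Chern numbers of surfaces of general type. \emph{Invent. Math.} 42 (1977), 225--237.

\bibitem{M84} Y.~Miyaoka, The maximal number of quotient singularities on surfaces with given numerical invariants. \emph{Math. Ann.} 268 (1984), 159--171.

\bibitem{M08} Y.~Miyaoka, The orbibundle Miyaoka-Yau-Sakai inequality and an effective Bogomolov-McQuillan theorem. \emph{Publ. Res. Inst. Math. Sci.} 44 (2008), 403--417.

\bibitem{PP} R.~Pardini and P.~Pokora, Bounds for characteristic numbers of conic-line arrangements in the plane. arXiv:2312.12950.

\bibitem{Pok} P.~Pokora, The orbifold Langer-Miyaoka-Yau inequality and Hirzebruch-type inequalities. arXiv:1612.05141.

\bibitem{PS} P.~Pokora and T.~Szemberg, Conic-line arrangements in the complex projective plane. \emph{Discrete Comput. Geom.} 69 (2023), 1121--1138; arXiv:2002.01760.

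\bibitem{Zar} O.~Zariski, The theorem of Riemann-Roch for high multiples of an effective divisor on an algebraic surface. \emph{Ann. of Math.} 76 (1962), 560--615.

\end{thebibliography}

\end{document}
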